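\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\dle}{\mathrel{\dot\leq}}
\newcommand{\dge}{\mathrel{\dot\geq}}

\begin{document}

\title{A Short Proof of the Finite Block Length Tradeoff for the Dynamic Decode and Forward Relay Protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dynamic Decode and Forward (DDF) protocol with one half-duplex relay and a block of $M$ slots of $T$ symbols. Kumar and Caire determined its Diversity-Multiplexing Tradeoff (DMT) for all finite $M$ and $T$, allowing for decoding errors at the relay and for a destination that is not told when the relay starts to transmit. We give a short, self-contained proof of their result. It rests on two observations: 1) after expurgation, the relay can choose its decision time from its channel gain alone, so that no rejection rule has to be analyzed; 2) if one averages over the transmitted codeword and holds the competing one fixed, the decision time guessed by the destination drops out of the calculation, and the pairwise bound becomes a product of ratios of areas of discs.
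\end{abstract}

\section{Introduction}

A single-antenna terminal can protect itself against slow fading by asking a neighbor to forward its message. The underlying model is the relay channel of van der Meulen \cite{Meu} and of Cover and El Gamal \cite{CovGam}. Laneman et al.\ \cite{LanTseWor} analyzed half-duplex protocols for its slowly fading version. Azarian et al.\ \cite{AzaGamSch} introduced the {\em dynamic decode and forward} (DDF) protocol, in which the relay listens for just as long as it needs in order to decode, and computed its {\em diversity-multiplexing tradeoff} (DMT) \cite{ZheTse} for infinite block length. Variants with finitely many decision times, and codes for them, were studied in \cite{MurAzaGam,EliKum}.

Kumar and Caire \cite[Theorems 1 and 2]{KumCai} found the DMT for any number $M$ of slots and any slot length $T\geq1$. They showed that it does not depend on $T$, even though the relay may decode in error and the destination does not know the relay decision time. Lee and Su \cite{LeeSu} extended the analysis to the multiple-access relay channel.

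The present paper gives a simpler proof of the two theorems of Kumar and Caire, for all $M$, $T$ and multiplexing gains. We keep their destination decoder, the Generalized Likelihood Ratio Test (GLRT), and change the code ensemble and the relay rule. The only general tools needed are the union bound and the inequalities of Markov and Jensen.

Section~\ref{sec:model} fixes the model and reviews the existing proofs. Section~\ref{sec:main} proves the upper bound and its achievability, and then compares the arguments.

\section{Problem definition and background}\label{sec:model}

\subsection{System model}

We use the model of \cite{KumCai}, scaled to unit symbol energy and unit noise variance. Let $n=MT$. The source sends a codeword $\xv_s(\omega)\in\mathbb C^n$, where $\omega$ is uniform on a set of $N\geq2$ messages. The relay listens up to the end of slot $\Mc\in\{1,\ldots,M\}$, its {\em decision time}. If $\Mc<M$, it decodes and sends the last $(M-\Mc)T$ symbols of the relay codeword $\xv_r\in\mathbb C^n$ of the decoded message. The relay and the destination receive, respectively,
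\begin{align*}
y_{r,k}&=\sqrt{\rho'}\,h\,x_{s,k}+v_k, && k\leq \Mc T,\\
y_k&=\sqrt{\rho}\,\bigl(g_1x_{s,k}+\mathbf 1\{k>\Mc T\}\,g_2x_{r,k}\bigr)+w_k, && k\leq n.
\end{align*}
The gains $h,g_1,g_2$ and the entries of $\vv,\wv\in\mathbb C^n$ are independent $\mathcal{CN}(0,1)$ variables, and $\rho'=\kappa\rho$ for a constant $\kappa>0$. The source knows no gains, the relay knows $h$, and the destination knows $g_1,g_2$. For every value of the gains, each transmitted symbol has mean energy at most $1$.

The decision time may depend on $h$ and, causally, on the signal received by the relay. A DDF relay does not decode while its own link is in outage, that is,
\begin{equation}\label{eq:ddf}
\Mc=m<M\quad\text{only if}\quad (1+\rho'|h|^2)^{mT}\geq N .
\end{equation}
The upper bound of \cite{KumCai} is derived for the earliest time permitted by \eqref{eq:ddf}, and every relay rule considered there obeys \eqref{eq:ddf}. We allow any rule that obeys it. Other rules are discussed in the remark after Theorem~\ref{th:upper}.

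\subsection{Diversity-Multiplexing Tradeoff}

We write $f\doteq\rho^{b}$ if $\ln f/\ln\rho\to b$ as $\rho\to\infty$, and use $\dle$ and $\dge$ for the one-sided versions. A family of schemes indexed by $\rho$ has multiplexing gain $r\in[0,1]$ if $N\doteq\rho^{nr}$. It achieves diversity $d$ if the error probability at the destination satisfies $P_e\dle\rho^{-d}$. The supremum of the achievable $d$ is denoted by $d_M^*(r)$. Throughout, $\|\cdot\|$ is the Euclidean norm and $[x]_+=\max\{0,x\}$.

\subsection{Existing proofs}

The achievability proof of \cite{KumCai} uses Gaussian codebooks. Following the analysis of ARQ in \cite{GamCaiDam}, the relay runs a bounded distance decoder and rejects unreliable decisions. As Lee and Su \cite{LeeSu} pointed out, the decision time then depends on the codebook, so that the events at the relay and at the destination are dependent. Their proof retains the rejection rule and averages the two events jointly. Elia and Kumar \cite{EliKum} use a relay rule based on the channel alone, together with codes from cyclic division algebras. They need $T\geq2$, and their destination knows when the relay is active. The explicit codes of \cite[Section IV]{KumCai} are also studied with an informed destination.

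Several ingredients below are borrowed. Using a minimum distance to make errors negligible slightly away from outage is the principle behind approximate universality \cite{TavVis}, applied to DDF in \cite{EliKum,KumCai}. Triggering the relay by an SNR threshold is a known practical rule; see the survey \cite{HucSad}. Expurgation and the bound $\min\{1,x\}\leq x^t$ are used as in Gallager \cite{Gal}. The three points in \eqref{eq:points} are the minimizers found in \cite{KumCai}. No result of these papers is assumed.

\section{DMT of the DDF protocol with finite length}\label{sec:main}

For $1\leq m\leq M$, let $\beta=m/M$ and define
\begin{equation}\label{eq:dbar}
\overline d_m(r)=\begin{cases}
1-\frac{Mr}{m-1}, & r<\frac{m-1}{M},\\
0, & \frac{m-1}{M}\leq r\leq\frac mM,\\
\infty, & r>\frac mM,
\end{cases}
\end{equation}
\begin{equation}\label{eq:dm}
d_m(r)=\begin{cases}
2-2r, & \beta<\frac12,\\
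2-\frac{r}{1-\beta}, & \frac12\leq\beta<1-r,\\
\frac{1-r}{\beta}, & \beta\geq\max\{\frac12,1-r\}.
\end{cases}
\end{equation}
These are the exponents of \cite[Theorem 1]{KumCai}, with its two formulas for $d_m(r)$ merged into one. We show that $d_M^*(r)$ equals
\[
d_{\rm out}(r)=\min_{1\leq m\leq M}\bigl\{\overline d_m(r)+d_m(r)\bigr\}.
\]

\subsection{Upper bound}

\begin{thm}\label{th:upper}
For all $M,T\geq1$ and $r\in[0,1]$, we have $d_M^*(r)\leq d_{\rm out}(r)$. This holds even if the destination also knows $h$.
\end{thm}

\begin{IEEEproof}
Fix $m$ with $\overline d_m(r)<\infty$ and fix $\epsilon>0$. We exhibit one box of channels on which every scheme fails. In the three cases of \eqref{eq:dm}, take respectively
\begin{equation}\label{eq:points}
(\alpha_1,\alpha_2)=(1-r,\,1-r),\qquad \Bigl(1,\,1-\frac r{1-\beta}\Bigr),\qquad \Bigl(\frac{1-r}{\beta},\,0\Bigr).
\end{equation}
In each case,
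\begin{equation}\label{eq:primal}
1\geq\alpha_1\geq\alpha_2\geq0,\qquad \beta(1-\alpha_1)+(1-\beta)(1-\alpha_2)=r,\qquad \alpha_1+\alpha_2=d_m(r).
\end{equation}
The squared magnitudes of the gains are independent unit exponentials, so the box
\[
\Bc=\bigl\{|h|^2\leq\rho^{-\overline d_m(r)-2\epsilon},\ |g_1|^2\leq\rho^{-\alpha_1-2\epsilon},\ |g_2|^2\leq\rho^{-\alpha_2-2\epsilon}\bigr\}
\]
has probability $P(\Bc)\doteq\rho^{-\overline d_m(r)-d_m(r)-6\epsilon}$. Condition on gains in $\Bc$. All estimates below are uniform over $\Bc$.

{\em The relay is late:} If $m\geq2$, then for large $\rho$
\[
(1+\rho'|h|^2)^{(m-1)T}\leq\bigl(1+\kappa\rho^{\frac{Mr}{m-1}-2\epsilon}\bigr)^{(m-1)T}<N,
\]
because the middle term has exponent less than $nr$ if $r>0$ and tends to $1$ if $r=0$. By \eqref{eq:ddf}, $\Mc\geq m$. For $m=1$ this is trivial.

{\em The destination fails:} Write $\yv=\sv+\wv$. By Markov's inequality, with probability at least $1-2n\rho^{-\epsilon}$ no transmitted symbol has energy above $\rho^\epsilon$. Since $\Mc\geq m$, we then have $|s_k|\leq b_k$ for all $k$, where
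\[
b_k^2=\rho^{1-\alpha_1-\epsilon}\quad(k\leq mT),\qquad b_k^2=4\rho^{1-\alpha_2-\epsilon}\quad(k>mT).
\]
We apply the usual sphere packing argument. Given $\omega$ and any such $\sv$, the density of $\yv$ is at most $q(\yv)=\prod_k\pi^{-1}\exp(-[|y_k|-b_k]_+^2)$. The $N$ decision regions are disjoint, so the decision $\widehat\omega$ satisfies
\begin{equation}\label{eq:pack}
P\bigl(\widehat\omega=\omega,\ |s_k|\leq b_k\ \forall k\bigr)\leq\frac1N\int q=\frac1N\prod_k\bigl(1+\sqrt\pi\,b_k+b_k^2\bigr).
\end{equation}
By \eqref{eq:primal}, the product has exponent less than $nr$ if $r>0$ and tends to $1$ if $r=0$. In either case, the destination is correct with probability at most $\frac12+o(1)$.

Hence $P_e\dge\rho^{-\overline d_m(r)-d_m(r)-6\epsilon}$. Let $\epsilon\downarrow0$ and minimize over $m$.
\end{IEEEproof}

{\bf Remark.} Condition \eqref{eq:ddf} can be dropped if forwarding a wrong message is counted as an error. Indeed, let $r>0$ and condition on gains in $\Bc$. Applying \eqref{eq:pack} to the first $(m-1)T$ samples at the relay, with $b_k^2=\kappa\rho^{Mr/(m-1)-\epsilon}$, shows that $P(\Mc<m,\ \text{relay correct})\to0$. The proof above shows that $P(\Mc\geq m,\ \text{destination correct})\to0$. For $r=0$, the minimum in $d_{\rm out}$ is attained at $m=1$, where \eqref{eq:ddf} was not used.

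\subsection{Achievability}

\begin{thm}\label{th:ach}
For all $M,T\geq1$ and $r\in[0,1]$, diversity $d_{\rm out}(r)$ is achievable with a GLRT decoder that knows neither $h$ nor $\Mc$. Consequently $d_M^*(r)=d_{\rm out}(r)$.
\end{thm}

\begin{IEEEproof}
Let $N=\lfloor\rho^{nr}\rfloor+1$ and $\tau=\ln\rho$, with $\rho$ so large that $\tau\geq1$.

{\em Codebook generation:} For each of $2N$ messages $\omega$, draw all entries of $\xv_s(\omega)$ and $\xv_r(\omega)$ independently and uniformly from the unit disc. Half of the messages will be discarded, and the decoders will search only the other half. If $x$ is uniform on the unit disc, comparing areas gives
\begin{equation}\label{eq:area}
P(|\gamma x-c|\leq t)\leq t^2/|\gamma|^2\qquad\text{for all }c\in\mathbb C,\ \gamma\neq0,\ t>0 .
\end{equation}

{\em Relay decoding:} For $m<M$, define a distance $\delta_m>0$ and a threshold $\theta_m$ by
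\[
\delta_m^{2mT}=\frac1{8MN},\qquad \theta_m=\frac{4\tau^2}{\rho'\delta_m^2}\doteq\rho^{\frac{Mr}{m}-1}.
\]
Let $\Mc$ be the least $m<M$ with $|h|^2\geq\theta_m$, and let $\Mc=M$ if there is none. This rule obeys \eqref{eq:ddf}, since $(\rho'\theta_m)^{mT}\geq N$. If $\Mc<M$, the relay decodes by minimum distance and forwards the result without testing it.

We have $P(\Mc=m)\leq\min\{1,\theta_{m-1}\}$ for $m\geq2$. For $m<M$ we also have $P(\Mc=m)\leq e^{-\theta_m}$, which decays faster than any power of $\rho$ when $r>m/M$. Thus, for all $m$,
\begin{equation}\label{eq:time}
P(\Mc=m)\dle\rho^{-\overline d_m(r)}.
\end{equation}

{\em Destination decoding:} Let $\sv(\omega,m)$ be the noiseless signal for message $\omega$ and decision time $m$, with entries
\[
s_k(\omega,m)=\sqrt\rho\,\bigl(g_1x_{s,k}(\omega)+\mathbf 1\{k>mT\}\,g_2x_{r,k}(\omega)\bigr).
\]
The GLRT maximizes the likelihood over both $\omega$ and $m$. In other words, it picks the point $\sv(\omega,m)$ nearest to $\yv$. Define the {\em confusion event}
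\[
\Cc_m(\omega)=\bigl\{\|\sv(\omega,m)-\sv(\omega',m')\|\leq2\tau\ \text{ for some }\omega'\neq\omega\text{ and some }m'\bigr\},
\]
where $\omega'$ ranges over the full list of $2N$ messages.

{\em Probability of confusion:} Put
\[
A=\max\{1,\rho|g_1|^2\},\qquad B=\max\{1,\rho|g_2|^2\},\qquad V=A^{\beta}\max\{A,B\}^{1-\beta}.
\]
Condition on $g_1,g_2$ and on the two codewords of the competitor $\omega'$. Whatever $m'$ is, $\sv(\omega',m')$ is now a fixed point, while the entries of $\sv(\omega,m)$ are independent. By \eqref{eq:area} and $4\tau^2\geq1$, the $k$th entries of the two vectors are within $2\tau$ of each other with probability at most $4\tau^2/A$ if $k\leq mT$. If $k>mT$, this probability is at most $4\tau^2/\max\{A,B\}$, as we see by conditioning also on the symbol that has the weaker gain. Multiplying over $k$ and summing over $(\omega',m')$, we get, for any $0<\lambda\leq n$,
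\begin{equation}\label{eq:union}
P\bigl(\Cc_m(\omega)\mid g_1,g_2\bigr)\leq\min\Bigl\{1,\ 2MN\Bigl(\frac{4\tau^2}{V}\Bigr)^{n}\Bigr\}\leq(2MN)^{\lambda/n}\Bigl(\frac{4\tau^2}{V}\Bigr)^{\lambda}.
\end{equation}
In the three cases of \eqref{eq:dm}, take respectively
\[
(\lambda,a)=(2,\,1),\qquad\Bigl(\frac{M}{M-m},\,1\Bigr),\qquad\Bigl(\frac Mm,\,\frac Mm-1\Bigr).
\]
In each case,
\[
0\leq a\leq\min\{1,\lambda(1-\beta)\},\qquad 1+a\leq\lambda\leq M\leq n,\qquad 1+a-\lambda r=d_m(r).
\]
It follows that $V^\lambda\geq A^{\lambda-a}B^a\geq AB^a$. The variables $A$ and $B$ are independent, and
\[
\EE[B^{-1}]=\EE[A^{-1}]\leq\frac1\rho+\int_{1/\rho}^1\frac{dz}{\rho z}+\frac1\rho=\frac{2+\ln\rho}{\rho}.
\]
Also $\EE[B^{-a}]\leq(\EE[B^{-1}])^a$ by Jensen's inequality. Averaging \eqref{eq:union} therefore gives
\begin{equation}\label{eq:conf}
P(\Cc_m(\omega))\dle\rho^{\lambda r-1-a}=\rho^{-d_m(r)}.
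\end{equation}
Now $\Mc$ is a function of $h$, and $\Cc_m(\omega)$ is determined by $g_1,g_2$ and the codebooks. They are independent, so \eqref{eq:time} and \eqref{eq:conf} yield
\begin{equation}\label{eq:p}
p:=P(\Cc_{\Mc}(\omega))=\sum_{m=1}^M P(\Mc=m)\,P(\Cc_m(\omega))\dle\rho^{-d_{\rm out}(r)}.
\end{equation}
By symmetry, $p$ does not depend on $\omega$.

{\em Expurgation:} For given codebooks, call $\omega$ {\em good} if
\begin{enumerate}
\item $P(\Cc_{\Mc}(\omega)\mid\text{codebooks})\leq4p$; and
\item for all $m<M$ and $\omega'\neq\omega$, the prefixes of length $mT$ of $\xv_s(\omega)$ and $\xv_s(\omega')$ are more than $\delta_m$ apart.
\end{enumerate}
By Markov's inequality, 1) fails with probability at most $1/4$. By \eqref{eq:area}, 2) fails with probability at most $\sum_{m<M}2N\delta_m^{2mT}\leq1/4$. The expected number of good messages is thus at least $N$. Fix codebooks with at least $N$ good messages, and keep exactly $N$ of these messages.

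{\em Error probability analysis:} Let a kept message $\omega$ be sent, and suppose that $\|\vv\|\leq\tau$ and $\|\wv\|\leq\tau$. If $\Mc=m<M$, then by 2) the noiseless signal of $\omega$ at the relay is more than $\sqrt{\rho'}\,|h|\,\delta_m\geq2\tau$ away from that of any other message, so the relay decodes correctly. Hence $\yv=\sv(\omega,\Mc)+\wv$, and this also holds if $\Mc=M$. The point chosen by the GLRT is then within $\tau$ of $\yv$, and so within $2\tau$ of $\sv(\omega,\Mc)$. The destination can therefore err only if $\Cc_{\Mc}(\omega)$ occurs.

Finally, if $\|\vv\|>\tau$ or $\|\wv\|>\tau$, one of the $2n$ noise samples has energy above $\tau^2/n$. By 1) and \eqref{eq:p},
\[
P_e\leq4p+2n\,e^{-(\ln\rho)^2/n}\dle\rho^{-d_{\rm out}(r)}.
\]
Together with Theorem~\ref{th:upper}, this proves the theorem.
\end{IEEEproof}

{\bf Remark.} The proof gives slightly more than was claimed. The codebooks satisfy a peak power constraint, and the error bound holds for each message separately. Moreover, the relay needs no error detection: it is enough to raise its SNR threshold to $N^{1/(mT)}$ times a factor of order $\ln^2\rho$. This is a statement about the DMT only. It does not conflict with the gains at moderate SNR that \cite{KumCai} obtains from a rejection rule.

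\subsection{Comparison with the earlier proofs}

The argument of \cite{KumCai}, on which \cite{LeeSu} is built, has three main parts. Each has a shorter counterpart above.

{\em The relay:} In \cite{KumCai}, the probabilities of undetected error and of rejection are bounded through chi-squared estimates and a separate random coding analysis, and the law of $\Mc$ is deduced from them. The dependence of $\Mc$ on the codebook then calls for the joint averaging of \cite{LeeSu}. Here condition 2) takes care of relay errors, \eqref{eq:time} is read off from the exponential distribution, and the factorization in \eqref{eq:p} is exact.

{\em The unknown decision time:} In \cite{KumCai}, the cases $m'\geq m$ and $m'\leq m$ are distinguished, the block is cut into three segments, and the pairwise error probability is evaluated from the characteristic function of a Gaussian quadratic form. Only at the end is the exponent seen not to depend on $m'$. In \eqref{eq:union}, $m'$ merely locates the center of a ball, and \eqref{eq:area} holds for every center.

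{\em The exponents:} In \cite{KumCai}, Varadhan's lemma is applied three times, each time followed by a constrained minimization. Here, for each $m$, the upper bound checks one point $(\alpha_1,\alpha_2)$ and the achievability proof checks one pair $(\lambda,a)$. The only requirement on the block length is $\lambda\leq n$ in \eqref{eq:union}. Since $\lambda\leq M$, this explains why one symbol per slot is enough.

\section{Conclusion}

We gave an elementary proof of the Kumar--Caire characterization of the finite block length DMT of the DDF protocol. An expurgated code and a threshold on the channel gain make relay errors negligible, and one comparison of areas handles the unknown decision time. Like the original proof, ours shows that suitable codes exist without constructing them.

\end{document}
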